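\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WF}{\mathrm{WF}_A}
\newcommand{\inn}{\mathrm{int}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title[Generic uniqueness with data on arbitrary sets]{Generic uniqueness for time fractional diffusion equations with data on arbitrary boundary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

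\begin{abstract}
On a compact Riemannian manifold of dimension $d\geq2$, we consider a time fractional diffusion equation with Dirichlet inputs on one open subset of the boundary and flux measured, at a single time, on another. The two sets are arbitrary: they may be small and far apart. We prove that a generic metric is determined by these data among all smooth metrics. When the boundary is strictly convex, a generic metric and potential are determined simultaneously, up to the natural gauges. No controllability condition or eigenfunction bound is assumed. An example in an ellipse shows that genericity cannot be dropped.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}
Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $d\geq2$ with nonempty boundary and outward unit normal $\nu$. For smooth functions $\mu>0$ and $q\geq0$, put $\Delta_{g,\mu}:=\mu^{-1}\mathrm{div}_g\,\mu\nabla_g$ and consider the problem
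\begin{equation}\label{ibvp}
\left\{\begin{array}{rcll}
\pd_t^\alpha u-\Delta_{g,\mu}u+qu&=&0&\mbox{in }(0,T)\times M,\\
u&=&f&\mbox{on }(0,T)\times\pd M,\\
\pd_t^ku(0,\cdot)&=&0&\mbox{in }M,\ 0\leq k\leq[\alpha],
\end{array}\right.
\end{equation}
where $\pd_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)\cup(1,2)$. Fix $T_0\in(0,T)$ and nonempty open sets $S,R\subset\pd M$. The partial Dirichlet-to-Neumann (DN) map is
$$\Lambda_{M,g,\mu,q}:\ f\mapsto\pd_\nu u(T_0,\cdot)|_R,$$
where $f\in C^{[\alpha]+1}([0,T],H^{3/2}(\pd M))$ is supported in $(0,T_0)\times S$.

We call $(M,g,\mu,q)$ a \emph{medium} if $\mu=1$ and $\pd_\nu\mu=0$ on $\pd M$. Two media \emph{have the same data} if they have the same boundary, the same induced metric on it, and the same DN map. They are \emph{equivalent} if there are an isometry $F:M_1\to M_2$ fixing $S\cup R$ pointwise and a smooth function $\kappa>0$ such that
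\begin{equation}\label{gauge}
\mu_2\circ F=\kappa^{-2}\mu_1,\qquad q_2\circ F=q_1-\kappa\Delta_{g_1,\mu_1}\kappa^{-1}.
\end{equation}
Equivalent media have the same DN map. We study the converse, with no assumption on the position of $S$ and $R$.

\subsection{Physical motivations}
Equation \eqref{ibvp} describes anomalous diffusion, such as the spreading of a contaminant in heterogeneous soil \cite{MK}. In a tracer experiment the substance is injected at one site and collected at another. The relevant case is thus that of two small sets at a positive distance.

\subsection{State of the art}
Kian, Oksanen, Soccorsi and Yamamoto proved that media with the same data are isometric and gauge equivalent when $\overline S\cap\overline R\neq\emptyset$ \cite[Theorem 1.2]{KOSY}. Later works reduce the input to a single function, see \cite{HLYZ,KLLY}.

For sets at a positive distance, the available results rest on control or spectral hypotheses. Lassas and Oksanen \cite{LO} recover the metric from the wave equation if all normalized eigenfunctions of both manifolds obey the Hassell--Tao bound $\|\pd_\nu\varphi\|_{L^2(S)}\geq c\sqrt\lambda$. This is transferred to \eqref{ibvp}, with $\mu=1$ and $q=0$, in \cite[Theorem 5.3]{KOSY}. For a known metric, lower order terms are recovered in \cite{KKLO} under exact controllability and a convex foliation condition. Counterexamples at a fixed frequency are given in \cite{DKN}.

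On closed manifolds, with interior sets, the analogue of \cite{LO} is proved in \cite{LNOY}. The closest earlier work is that of Ylinen \cite{Y}, in the same setting. He recovers the metric if every eigenfunction is bounded below on these sets by $c\exp(-C\sqrt\lambda\,a(\sqrt\lambda))$, where $a$ is nonincreasing and $\int_1^\infty a(\omega)\omega^{-1}d\omega<\infty$. He also constructs nonisometric closed manifolds with the same data.

\subsection{Main results}
Spaces of metrics and functions carry the $C^\infty$ topology. A set is \emph{residual} if it contains a countable intersection of open dense sets. Coefficients are called \emph{analytic} if they extend real analytically to an open analytic manifold $\widetilde M$ containing $M$ as a smooth domain. The boundary itself need not be analytic.

\begin{thm}\label{t1}
Fix $M$ and a smooth $\mu>0$ with $\mu=1$ and $d\mu=0$ on $\pd M$. Let $\mathcal G$ be the set of all metrics for which $\pd M$ is strictly convex, or a set consisting of one analytic such metric. There is a residual set of pairs $(g,q)\in\mathcal G\times C^\infty(M;[0,\infty))$ with the following property. For all $\alpha$, $T_0$ and all nonempty open $S,R\subset\pd M$, every medium with strictly convex boundary and the same data as $(M,g,\mu,q)$ is equivalent to $(M,g,\mu,q)$.
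\end{thm}

For instance, in a smooth strictly convex domain of $\R^d$, a generic potential is determined among all smooth potentials by the data on any two open sets. For the metric alone, no convexity is needed.

\begin{thm}\label{t2}
Every conformal class of metrics on $M$ contains a residual set of metrics $g$ with the following property. For all $\alpha$, $T_0$ and all nonempty open $S,R\subset\pd M$, every medium $(M_2,g_2,1,0)$ with the same data as $(M,g,1,0)$ is equivalent to it.
\end{thm}

Only the first medium is generic in these theorems. Both rest on an explicit criterion. With a medium we associate the Dirichlet operator
\begin{equation}\label{defA}
A:=-\Delta_g+Q,\qquad Q:=q+\mu^{-1/2}\Delta_g\mu^{1/2}.
\end{equation}
Let $E_\lambda$ be its eigenspaces. For an open set $\Gamma\subset\pd M$, let $\nn_A(\Gamma;N,\eps)$ be the total number of singular values not exceeding $e^{-\eps N}$ of the maps $E_\lambda\ni\varphi\mapsto\pd_\nu\varphi\in L^2(\Gamma)$, $\lambda\leq N^2$.

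\begin{thm}\label{t3}
Let two media have the same data, and assume that for every $\eps>0$
\begin{equation}\label{V}
\liminf_{N\to\infty}N^{-d}\Big(\nn_{A_1}(S;N,\eps)+\min\big\{\nn_{A_1}(R;N,\eps),\nn_{A_2}(S;N,\eps)\big\}\Big)=0.
\end{equation}
\begin{enumerate}[(i)]
\item If $\mu_j=1$ and $q_j=0$ for $j=1,2$, the media are equivalent.
\item If both boundaries are strictly convex, there is an isometry $M_1\to M_2$ fixing $S\cup R$.
\item If both boundaries are strictly convex and $g_1,\mu_1,q_1$ are analytic, the media are equivalent.
\end{enumerate}
\end{thm}

Uniqueness for \emph{all} media is false, even in the simplest geometry.

\begin{prop}\label{p-ex}
Let $\Omega\subset\R^2$ be a noncircular ellipse. There are open arcs $S,R\subset\pd\Omega$, whose complement is as short as we wish, and smooth potentials $q_1\neq q_2$ such that the Euclidean media $(\overline\Omega,dx^2,1,q_j)$ have the same data for all $\alpha$ and $T_0$. These media are not equivalent.
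\end{prop}

\subsection{Comments}
Theorem \ref{t1} removes the condition $\overline S\cap\overline R\neq\emptyset$ from \cite[Theorem 1.2]{KOSY} for generic strictly convex media. Theorem \ref{t2} removes the spectral hypothesis from \cite{LO} and \cite[Theorem 5.3]{KOSY} for generic metrics. Our proofs use only spectral data, so they apply equally to the wave equation observed for all times.

Theorem \ref{t3}(i) is a boundary counterpart of the uniqueness theorem of \cite{Y}, under a weaker hypothesis. Any bound $e^{-o(\sqrt\lambda)}$ suffices, it may fail on a set of eigenfunctions of density zero, and it is needed only along a sequence of scales. Thus \eqref{V} holds under the Hassell--Tao condition, and also for all $S,R$ when the billiard flow of $M_1$ is ergodic, by \cite{Bu}.

We do not recover the potential when the boundary is not strictly convex. The question of \cite{KOSY}, whether the Hassell--Tao condition suffices when $\mu$ and $q$ vary, is answered here only in the situation of Theorem \ref{t3}(iii).

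The proof has three parts. The first recovers the volumes of domains of influence by counting dimensions, which is insensitive to a few bad eigenfunctions. The second recovers the potential by carrying analytic regularity from one medium to the other. The third shows that small perturbations make \eqref{V} true. Several ingredients are borrowed. Matching eigenspaces through their traces goes back to \cite{LO} and is explicit in \cite{Y}. Volumes of domains of influence were used in \cite{Ok}, and the geometric steps follow \cite{KKL,LO,PS}. We also use the boundary control method \cite{Be} and the microlocal approach to support theorems of \cite{BQ}. Lemma \ref{l-gap} is a quantitative form of generic simplicity \cite{Uh}; compare \cite{DE}. Proposition \ref{p-ex} relies on separation of variables, as do the examples of \cite{DKN,Y}.

\subsection{Outline}
Section \ref{s2} reduces the problem to a spectral one and collects known tools. Sections \ref{s3} and \ref{s4} treat the metric and the potential, and together prove Theorem \ref{t3}. Section \ref{s5} establishes the generic eigenfunction bounds. The remaining statements are proved in Section \ref{s6}.

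\section{The settings}\label{s2}

\subsection{Spectral data and the transfer operator}
The operator \eqref{defA} equals $\mu^{1/2}(-\Delta_{g,\mu}+q)\mu^{-1/2}$, and this conjugation preserves the Neumann traces of eigenfunctions. Moreover, $Q_2\circ F=Q_1$ gives \eqref{gauge} with $\kappa=(\mu_1/\mu_2\circ F)^{1/2}$. We therefore work with positive Dirichlet operators $A=-\Delta_g+Q$, where $Q$ is sometimes only continuous. We write $\lambda_n=\omega_n^2$ for the eigenvalues, $\varphi_n$ for a real orthonormal eigenbasis, $\Pi_N$ for the spectral projector of $\sqrt A$ on $[0,N]$, and $|\cdot|$ for volume. Unlabelled norms are those of $L^2(M)$. Put
$$\Theta_\lambda(x,y):=\sum_{\lambda_n=\lambda}\pd_\nu\varphi_n(x)\pd_\nu\varphi_n(y),$$
and write $A_1\simeq A_2$ if $\Theta_{1,\lambda}=\Theta_{2,\lambda}$ on $R\times S$ for all $\lambda$. By \cite[Theorem 5.2]{KOSY}, media with the same data satisfy $A_1\simeq A_2$. The converse follows from the representation formula \cite[Proposition 3.4]{KOSY}.

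\begin{lem}\label{l-T}
If $A_1\simeq A_2$, there is a linear map $\cT$, sending each $E_{1,\lambda}$ bijectively onto $E_{2,\lambda}$, such that
\begin{equation}\label{T}
\pd_\nu\cT\varphi=\pd_\nu\varphi\ \mbox{ on }R,\qquad\pd_\nu(\cT^*)^{-1}\varphi=\pd_\nu\varphi\ \mbox{ on }S.
\end{equation}
Let $\bb(N,\eps)$ be the number of singular values of $\cT$ on the eigenspaces with $\lambda\leq N^2$ that lie outside $[e^{-\eps N},e^{\eps N}]$. If $e^{\eps N}\geq CN^2$, then $\bb(N,2\eps)$ is at most the expression in parentheses in \eqref{V}. The constant $C$ depends only on the metrics and on $\|Q_j\|_\infty$.
\end{lem}

\begin{proof}
The trace maps $O_{\Gamma,j}:E_{j,\lambda}\to L^2(\Gamma)$ are injective by unique continuation, and $O_{R,1}O_{S,1}^*=O_{R,2}O_{S,2}^*$. Hence $O_{R,1}$ and $O_{R,2}$ have the same range. The map $\cT:=O_{R,2}^{-1}O_{R,1}$ satisfies $O_{S,1}\cT^*=O_{S,2}$, which gives \eqref{T}.

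By elliptic regularity $\|O_{\Gamma,j}\|\leq CN^2$. If $\cT^*$ expands a subspace by more than $e^{2\eps N}$, then $\|O_{S,1}\|\leq e^{-\eps N}$ on its image. If $\cT$, respectively $\cT^*$, contracts a subspace by $e^{-2\eps N}$, then $O_{R,1}$, respectively $O_{S,2}$, has norm at most $e^{-\eps N}$ on it. The min-max principle concludes the proof.
\end{proof}

In particular, \eqref{V} implies
\begin{equation}\label{B}
\liminf_{N\to\infty}N^{-d}\,\bb(N,\eps)=0\quad\mbox{for every }\eps>0.
\end{equation}
This condition is unchanged if we exchange $A_1$ with $A_2$, or $S$ with $R$.

\subsection{Technical tools}\ \\
\textbf{Weyl laws.} For smooth $A$ we have $\#\{\omega_n\leq N\}=c_d|M|N^d+O(N^{d-1})$ \cite[Section 17.5]{H3}. For an open set $U$, both $\sum_{\omega_n\leq N}\|\varphi_n\|^2_{L^2(U)}$ and the number of Dirichlet eigenvalues of $A$ in $U$ below $N^2$ are at least $(c_d|U|-o(1))N^d$. The heat kernel upper bound gives
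\begin{equation}\label{pw}
\sum_{\omega_n\leq N}\varphi_n(x)^2\leq CN^d,
\end{equation}
uniformly for bounded families of coefficients.

\smallskip\noindent\textbf{Unique continuation for waves.} Let $P=\pd_t^2-\Delta_g+Q$ with $Q$ bounded, and let $Pu=0$ in $(-t_0,t_0)\times\mathcal U$. Suppose that $u$, or its Cauchy data if $z\in\pd M$, vanishes near $(-t_0,t_0)\times\{z\}$. Then Tataru's theorem \cite{Ta,KKL} gives $u=0$ where $|t|+\dist_{\mathcal U}(x,z)<t_0$.

We also need the quantitative version of Laurent and L\'eautaud \cite{LL}, namely the semiglobal theorem of their Section 1.2 applied to the foliation of their Section 6.1. Let $Q$ be smooth, and let $x$ be joined to $z$ by an interior path of length less than $t_0$. Let $\mathcal U$ and $\cO$ be neighborhoods of the path and of $z$, and put $I=(-t_0,t_0)$. Then $(0,x)$ has a neighborhood $\mathcal V$ such that, for all $u\in H^2(I\times\mathcal U)$ and all large $\tau$,
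\begin{equation}\label{LL}
\|u\|_{L^2(\mathcal V)}\leq Ce^{C\tau}\big(\|u\|_{H^1(I\times\cO)}+\|Pu\|_{L^2(I\times\mathcal U)}\big)+\frac C\tau\|u\|_{H^1(I\times\mathcal U)}.
\end{equation}

\smallskip\noindent\textbf{Propagation of smallness.} Let $B$ be a ball of small radius $r$, and let $(A-\lambda)u=0$ in $4B$ with $0<\lambda\leq9N^2$. If $E\subset B$ and $|E|\geq|B|/3$, then
\begin{equation}\label{LM}
\sup_B|u|\leq Ce^{CrN}\big(\sup_E|u|\big)^\theta\big(\sup_{4B}|u|\big)^{1-\theta}.
\end{equation}
If $B$ is centered at $\exp_z(-2r\nu)$ with $z\in\Gamma$, and $\varphi$ is a normalized eigenfunction with $\lambda\leq9N^2$, then
\begin{equation}\label{CP}
\|\varphi\|_{L^2(B)}\leq C_re^{CrN}\|\pd_\nu\varphi\|_{L^2(\Gamma)}^\theta.
\end{equation}
Here $C$ and $\theta\in(0,1)$ are independent of $r$ and $N$, and uniform under $C^3$-small changes of the coefficients. Indeed, if $\sigma>0$ solves $A\sigma=0$ locally, then $\sigma^{-1}ue^{\sqrt\lambda t}$ solves an elliptic equation in divergence form in $(t,x)$. We rescale it by $r$, and apply the propagation of smallness from measurable sets \cite[Theorem 2.1]{LM}, respectively the H\"older stability of the Cauchy problem \cite[Theorem 1.7]{ARRV}.

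\smallskip\noindent\textbf{Analytic wave front sets.} We use three facts.
\begin{enumerate}[(a)]
\item Every exterior conormal of $\supp u$ belongs to $\WF(u)$ \cite[Theorem 8.5.6]{H1}.
\item If $Pu=0$ and the coefficients are analytic, then $\WF(u)$ is invariant under the null bicharacteristic flow \cite{Sj}.
\item For an analytic metric, suppose that $u$ integrates to zero over all geodesic segments near a short segment $\sigma$ whose endpoints lie outside $\supp u$. Then $\WF(u)$ contains no covector conormal to $\sigma$ \cite[Proposition 1]{FSU}.
\end{enumerate}

\section{Recovery of the metric}\label{s3}

\begin{prop}\label{p-dist}
Let $A_1\simeq A_2$ be smooth and satisfy \eqref{B}. Let $\cO$ be either $R$, or an open subset of $M_1^\inn$ identified with an open subset of $M_2^\inn$ by an isometry under which $\cT\varphi=\varphi$ for all eigenfunctions. Then
$$\{\dist_1(x,\cdot)|_\cO;\ x\in M_1\}=\{\dist_2(x,\cdot)|_\cO;\ x\in M_2\}.$$
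\end{prop}

\begin{proof}
Fix $z_1,\dots,z_k\in\cO$, $t_1,\dots,t_k>0$ and $\delta\in(0,1)$. Put
$$D:=\{x\in M_1^\inn;\ \dist_1(x,z_i)>t_i+2\delta\mbox{ for all }i\}.$$
Let $U$ be an open set with compact closure in $\{x\in M_2^\inn;\ \dist_2(x,z_i)<t_i\mbox{ for some }i\}$. We compare $|D|$ with $|M_2|-|U|$.

\step{Step 1: Test functions.} Let $K$ be large, $\eps:=\delta/(2K^2)$ and $\kappa:=N/K$. We let $N\to\infty$ along a sequence on which $\bb(N,\eps)=o(N^d)$. Consider the span of the Dirichlet eigenfunctions of $A_1$ in $D$ with eigenvalue at most $\kappa^2$. Let $X$ be its subspace orthogonal to the right singular vectors of $\cT$ counted by $\bb(N,\eps)$. Then $\dim X\geq(c_d|D|-o(1))\kappa^d$.

For a unit vector $u_0\in X$ put $u:=\Pi_Ne^{-A_1/N}u_0$ and $v:=\cT u$. Jensen's inequality gives $\|e^{-A_1/N}u_0\|\geq e^{-N/K^2}$, and the projector changes this vector by at most $e^{-N}$. Therefore
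\begin{equation}\label{vlow}
\|v\|\geq\tfrac12e^{-N/K^2-\eps N},\qquad\|v-\Pi_{(1+\delta)\kappa}v\|\leq e^{\eps N-(1+\delta)^2N/K^2}\leq2e^{-\delta N/K^2}\|v\|.
\end{equation}
In particular $\|v\|_{H^1}\leq C\kappa\|v\|$.

\step{Step 2: Unique continuation.} By finite speed of propagation, $\cos(s\sqrt{A_1})u_0$ vanishes in $B(z_i,\delta)$ for $|s|<t_i+\delta$. Moreover,
$$\cos(t\sqrt{A_1})e^{-A_1/N}=\sqrt{N/4\pi}\int_\R e^{-N(t-s)^2/4}\cos(s\sqrt{A_1})\,ds.$$
Hence $\cos(t\sqrt{A_1})u=O(e^{-\delta^2N/4})$ in $L^2(B(z_i,\delta))$ for $|t|\leq t_i$. Its higher norms are polynomial in $N$, so by interpolation it is $O(e^{-\delta^2N/10})$ in $C^3$ near $z_i$.

The wave $w:=\cos(t\sqrt{A_2})v$ has the same values on $\cO$, or the same Cauchy data if $\cO=R$. By \eqref{vlow}, these are $O(e^{-\delta^2N/20}\|v\|)$ near $z_i$ for $|t|\leq t_i$, once $K$ is large. If $\cO=R$, we subtract from $w$ an equally small function with the same Cauchy data near $z_i$, and extend the result by zero across $R$. In both cases we may apply \eqref{LL}, with $\tau=cN$ and $c$ small, along finitely many paths. We obtain $\eta>0$ and $C$, independent of $K$ and $N$, such that for large $N$
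\begin{equation}\label{small}
\|w\|_{L^2((-\eta,\eta)\times U)}\leq CK^{-1}\|v\|.
\end{equation}

\step{Step 3: Counting dimensions.} Put $\Pi:=\Pi_{(1+\delta)\kappa}$ and
$$H:=\frac1\eta\int_{-\eta}^\eta\cos(t\sqrt{A_2})\,1_U\cos(t\sqrt{A_2})\,dt,\qquad0\leq H\leq1+(2\eta\sqrt{A_2})^{-1}.$$
By \eqref{vlow} and \eqref{small}, the vectors $\Pi v$ form a space $Y$ of dimension $\dim X$ on which $H\leq CK^{-2}$ as a quadratic form. Computing the trace of $\Pi H$ on $Y$ and on its orthogonal complement, we find
$$\tr(\Pi H)\leq\tr\Pi-(1-CK^{-2})\dim X+o(N^d).$$
In the eigenbasis, the same trace equals $\sum(1+O(\omega_n^{-1}))\|\varphi_{2,n}\|^2_{L^2(U)}$, summed over $\omega_n\leq(1+\delta)\kappa$. The Weyl laws now give
$$(1-CK^{-2})|D|\leq(1+\delta)^d(|M_2|-|U|).$$
We let $K\to\infty$, then enlarge $U$, then let $\delta\to0$. This yields
$$|\{x\in M_1;\ \dist_1(x,z_i)>t_i\ \forall i\}|\leq|\{x\in M_2;\ \dist_2(x,z_i)\geq t_i\ \forall i\}|.$$

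\step{Step 4: End of the proof.} The same inequality holds with $M_1$ and $M_2$ exchanged. Hence the maps $x\mapsto(\dist_j(x,z_i))_{i\leq k}$ push the two volume measures forward to the same measure on $\R^k$. Its support is the range of either map. We conclude by compactness, letting $z_i$ run through a dense sequence in $\cO$.
\end{proof}

We shall use the following observation three times. Let $F$ be a local diffeomorphism with $\dist_2(Fy,z)=\dist_1(y,z)$ for a family of points $z$. Suppose that these functions are smooth in $y$, and that at each $y$ their differentials fill an open part of the unit cosphere. Then $F$ is a local isometry, since a quadratic form is determined by an open part of its unit sphere.

\begin{proof}[Proof of Theorem \ref{t3}(i)]
Let $\Omega$ be the set of points of $M_1^\inn$ near which there is a local isometry $F$ into $M_2^\inn$ with $(\cT\varphi)\circ F=\varphi$ for all eigenfunctions. Eigenfunctions separate interior points, so these maps patch together to an injective map $F$ on $\Omega$.

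The set $\Omega$ is nonempty. Let $y=\exp_z(-s\nu)$, with $z$ near a fixed point of $R$ and $s>0$ small. Proposition \ref{p-dist} gives $y'\in M_2$ with the same distances to the points of $R$. Its nearest boundary point is $z$, at distance $s$, so $y'$ has the same boundary normal coordinates as $y$. By the observation, $F:y\mapsto y'$ is a local isometry. The functions $(\cT\varphi)\circ F$ and $\varphi$ solve the same elliptic equation with the same Cauchy data, so they coincide.

The set $\Omega$ is closed in $M_1^\inn$. Let $x_k\in\Omega$ tend to an interior point $x$. The points $Fx_k$ stay away from $\pd M_2$, since otherwise all eigenfunctions would vanish at $x$. Choose $r$, independent of $k$, such that $B(x_k,3r)$ and $B(Fx_k,3r)$ are convex normal balls. Apply Proposition \ref{p-dist} with a small ball $\cO$ about $x_k$. The partner of $y=\exp_{x_k}\xi$, $0<|\xi|<r$, must be $\exp_{Fx_k}(dF\xi)$, as we see from the value and the differential of $\dist_1(y,\cdot)$ at $x_k$. By the observation, this extends $F$ isometrically to $B(x_k,r)$. The identity $(\cT\varphi)\circ F=\varphi$ extends by unique continuation, so $x\in\Omega$.

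Thus $\Omega=M_1^\inn$, and by symmetry $F$ is onto $M_2^\inn$. It extends to an isometry $M_1\to M_2$, and $\cT\varphi=\varphi\circ F^{-1}$. In particular $\cT$ is unitary, and \eqref{T} gives $\pd_\nu\varphi\circ F^{-1}=\pd_\nu\varphi$ on $S\cup R$. Neumann traces of eigenfunctions separate boundary points, so $F$ fixes $S\cup R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(ii)]
We argue as in \cite{PS}. By strict convexity, minimizing paths are geodesics that meet the boundary only at their endpoints, and transversally. Fix $x\in M_j$. The function $\dist_j(x,\cdot)|_R$ is differentiable at almost every $z$, and its gradient determines the direction at $z$ of any minimizing geodesic to $x$. So this geodesic is unique, and the function determines $x$. Proposition \ref{p-dist} therefore provides a homeomorphism $F:M_1\to M_2$ with
$$\dist_2(Fx,z)=\dist_1(x,z),\qquad z\in R.$$
It fixes $R$.

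Let $x$ be an interior point. By Sard's theorem, applied to the exit points of geodesics from $x$, almost no $z\in R$ is conjugate to $x$. Choose $z$ joined to $x$, and also to $Fx$, by a unique minimizing geodesic with nonconjugate endpoints. The distance functions are smooth near $(x,z)$ and $(Fx,z)$. The value and the tangential gradient of $\dist_j(y,\cdot)$ at $z$ are local coordinates for $y$, in which $F$ is the identity. By the observation, $F$ is an isometry.

Finally, $\dist_1(s,z)=\dist_2(s,z)$ for $s\in S$ and $z\in R$. Suppose, say, that $\dist_2(s,z)>\dist_1(s,z)$. The kernels $\Theta_{j,\lambda}$ determine the DN map from $S$ to $R$ for the wave equation \cite[Lemma 3.6]{KKL}. Take a Dirichlet input $f\neq0$ supported very near $(0,s)$. By finite speed in $M_2$, its wave in $M_1$ has zero Cauchy data near $z$ until a time close to $\dist_2(s,z)$. By Tataru's theorem this wave vanishes near $\supp f$, which is absurd. Hence $\dist_2(Fs,\cdot)=\dist_2(s,\cdot)$ on $R$, and $Fs=s$.
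\end{proof}

\section{Recovery of the potential}\label{s4}

In this section both operators act on the same manifold $(M,g)$, the boundary is strictly convex, and $g$ and $Q_1$ are analytic.

\subsection{The potential near the measurement sets}
The next statement concerns sequences of operators, as required in Section \ref{s6}.

\begin{prop}\label{p-near}
Let $r_0\in R$. Let $A_j^k=-\Delta_g+Q_j^k$ have continuous potentials and satisfy $A_1^k\simeq A_2^k$. Assume that $Q_1^k=Q_1$ in a fixed neighborhood $Z$ of $r_0$, and that $Q_2^k\to Q_2$ uniformly. Assume also that the $k$-th pair satisfies $\bb(N_k,\eps_k)\leq\eps_kN_k^d$, where $N_k\to\infty$ and $\eps_k\to0$. Then $Q_2=Q_1$ near $r_0$. The same holds near points of $S$.
\end{prop}

\begin{proof}
We may assume that $Z\cap\pd M\subset R$. Put $p:=Q_2-Q_1$, $p_k:=Q_2^k-Q_1$ and $N:=N_k$. Let $\sigma:[-a,a]\to Z$ be a short geodesic chord near $r_0$. Its continuation in $\widetilde M$ lies outside $M$ for $a<|t|\leq2a$. We show that $\int_\sigma p=0$. Fix $\tau>0$ small, and then $\delta>0$ much smaller.

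\step{Step 1: Exponentially localized waves.} In analytic coordinates, consider the coherent states
$$G_{x,\xi}(y):=N^{d/4}\chi(y)e^{iN\xi\cdot y-N|y-x|^2/2}.$$
Here $\chi$ is a cutoff supported in the interior and equal to one near $x_0:=\sigma(0)$, and $(x,\xi)$ lies in a small neighborhood $\mathcal N$ of $(x_0,\xi_0)$, with $\xi_0:=\dot\sigma(0)^\flat/2$. Let $(x,\xi)$ run through a lattice of mesh $LN^{-1/2}$, with $L$ large. The Gram matrix is then diagonally dominant, and these states span a space $X$ of dimension at least $cN^d$.

For a unit vector $G\in X$, let $U$ solve $(\pd_t^2-\Delta_g+Q_1)U=0$ in $\widetilde M$ for $|t|\leq2a$, with Cauchy data $(G,0)$. If $\mathcal N$ is small enough, then
\begin{equation}\label{loc}
U=O(e^{-cN})\ \mbox{ in }C^2\ \mbox{ on }\{(t,y);\ \dist(y,\sigma(t))\geq\delta,\ \dist(y,\sigma(-t))\geq\delta\}.
\end{equation}
Indeed, Hadamard's construction converges for analytic coefficients \cite[Chapter 4]{Fr}. For $(t,y)$ in this set, it shows that near $x_0$ the solution kernel, as a function of the source point $x'$, is either analytic or a sum of boundary values of holomorphic functions from $\pm\operatorname{Im}\dist(x',y)^2>0$. In the second case $d_{x'}\dist(x_0,y)$ is not parallel to $\xi_0$. For each sign there is thus a vector $e$ with $e\cdot\xi_0>0$ and $\pm e\cdot d_{x'}\dist(x_0,y)>0$. Shifting the contour by a small multiple of $ie$ near $x_0$ gives exponential decay, locally uniformly in $(t,y)$. Derivatives are estimated by interpolation.

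Let $\widetilde U$ be $U$ multiplied by a cutoff equal to one near the chord for $|t|\leq a+\tau$, and supported, within $\R\times M$, in $\{|t|<a+2\tau\}\times Z$. By \eqref{loc},
$$(\pd_t^2-\Delta_g+Q_1^k)\widetilde U=O(e^{-cN})\quad\mbox{on }\R\times M.$$

\step{Step 2: An almost orthogonality relation.} Let $\varphi_n'$ be an orthonormal eigenbasis of $A_2^k$ consisting of left singular vectors of $\cT$, and put
$$I_n:=\int_\R\int_Mp_k\widetilde U\cos(\omega_nt)\varphi_n'.$$
Apply Green's formula to $\widetilde U$ and $\cos(\omega_nt)\varphi_n'$, then to $\widetilde U$ and $\cos(\omega_nt)\cT^{-1}\varphi_n'$. The boundary terms are supported in $R$, so they agree by \eqref{T}. Subtracting, we get
$$|I_n|\leq Ce^{-cN}(1+\|\cT^{-1}\varphi_n'\|).$$
This is exponentially small for all but $\eps_kN^d$ of the indices with $\omega_n\leq N$. Since $\dim X\geq cN^d$, we can choose $G$ so that $I_n=0$ for the remaining ones.

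Put $z(t):=\cos(t\sqrt{A_2^k})\overline G$. If $\mathcal N$ is small and $N$ is large, then $\|(A_2^k-N^2/4)G\|\leq\tau N^2$, whence $\|G-\Pi_NG\|\leq2\tau$. Expanding $z$ in eigenfunctions, we obtain
\begin{equation}\label{orth}
\int_\R\int_Mp_k\widetilde Uz=O(\tau)+o(1).
\end{equation}

\step{Step 3: Integrals over chords.} For $|t|\leq a-\tau$, the wave $U$ is localized in the interior of $M$. It solves the equation of $\overline z$ up to the term $p_kU$, which tends to zero in $H^{-1}$ because $U(t)\rightharpoonup0$ in $L^2$. Hence $z-\overline U\to0$ in $L^2(M)$ for these times. The times $|t|\geq a-\tau$ contribute $O(\tau)+o(1)$ to \eqref{orth}, by \eqref{loc}.

Next, $U$ is the average of two half-waves with initial value $G$. By Egorov's theorem, for $\tau\leq|t|\leq a-\tau$ the measure $|U(t)|^2dV$ gives mass $1/4+o(1)$ to each of the balls $B(\sigma(\pm t),\delta)$. So the left side of \eqref{orth} equals $\frac12\int_\sigma p$, up to $O(\tau)+o(1)$ and the oscillation of $p$ at scale $\delta$. Letting $k\to\infty$ and then $\tau\to0$, we get $\int_\sigma p=0$.

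Extend $p$ by zero outside $M$. Geodesic segments near a short segment tangent to $\pd M$ at $r_0$ meet $M$ in at most one short chord. By fact (c), the conormal of $\pd M$ at $r_0$ is not in $\WF(p)$. By fact (a), $r_0\notin\supp p$.
\end{proof}

\subsection{Propagation along a geodesic}
For an interior source $h$, let $u_j^h$ be the Dirichlet solution of $(\pd_t^2+A_j)u=h$ vanishing for large negative times. We first recall a local form of the boundary control method.

\begin{lem}\label{l-bc}
Let $Q_1,Q_2$ be continuous, and let $B(y,4t_0)\subset M^\inn$ be a convex normal ball. Let $\cO=B(y,r)$ with $r<t_0$. If $u_1^h=u_2^h$ on $(0,2t_0)\times\cO$ for all $h\in C_0^\infty((0,2t_0)\times\cO)$, then $Q_1=Q_2$ in $B(y,t_0)$.
\end{lem}

\begin{proof}
Take $h$ supported in $(0,t_0)\times\cO$. By the Blagove\v s\v censki\u\i\ identity \cite{KKL}, the map $J:u_1^h(t_0)\mapsto u_2^h(t_0)$ preserves inner products. By Tataru's theorem and duality, it extends to a unitary operator of $L^2(B(y,r+t_0))$. For the same reason it maps $L^2(\{\dist(\cdot,\cO')<t\})$ onto itself, for all open $\cO'\subset\cO$ and $t\leq t_0$.

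Hence $J$ commutes with multiplication by $\min(\dist(\cdot,z),t_0)$, $z\in\cO$. These functions separate the points of $B(y,r+t_0)$, so $J$ is multiplication by a function $\theta$ with values $\pm1$. Since $u_j^h(t_0)\in H^2$, we have $\Delta_gu_2^h(t_0)=\theta\Delta_gu_1^h(t_0)$ almost everywhere. Replacing $h$ by $\pd_t^2h$ gives $A_2u_2^h(t_0)=\theta A_1u_1^h(t_0)$. Thus $(Q_1-Q_2)u_1^h(t_0)=0$, and we conclude by density.
\end{proof}

\begin{prop}\label{p-prop}
Let $Q_2$ be continuous and $A_1\simeq A_2$. If $Q_1=Q_2$ near two distinct points $s_0\in S$ and $r_0\in R$, then $Q_1=Q_2$ in $M$.
\end{prop}

\begin{proof}
Let $V_S$ and $V_R$ be disjoint connected neighborhoods of $s_0$ and $r_0$ in which $Q_1=Q_2$. By \eqref{T} and unique continuation, $\cT\varphi=\varphi$ in $V_R$ and $(\cT^*)^{-1}\varphi=\varphi$ in $V_S$. Therefore the kernels of the spectral projectors, and so those of $\cos(t\sqrt{A_j})$, agree on $V_R\times V_S$.

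Let $\gamma$ be a minimizing geodesic from $s_0$ to $r_0$. Parametrize it so that $a:=\gamma(0)\in V_S$ and $b:=\gamma(L)\in V_R$ are interior points. Choose $\rho$ so that $B(a,2\rho)\subset V_S$ and $B(b,2\rho)\subset V_R$ are interior normal balls. Since $b$ comes before the cut point of $a$, there is a neighborhood $\mathcal C$ of $\dot\gamma(0)$ in the unit sphere with the following property. For $e\in\mathcal C$, the geodesic $\exp_a(se)$, $0\leq s\leq L$, is interior and minimizing, and ends in $V_R$. Let $\Omega$ be the interior of $\{x\in M^\inn;\ Q_1(x)=Q_2(x)\}$.

\step{Step 1: Transfer of analytic regularity.} Fix $t_*\in\R$ and $e\in\mathcal C$, and let $\beta$ be the null ray $s\mapsto(t_*-s,\exp_a(se))$. Let $u=\cos(t\sqrt{A_j})u_0+\sin(t\sqrt{A_j})u_1$ with $u_0,u_1\in L^2(M)$. We claim that if $u$ vanishes near $\beta(L)$, then $\WF(u)$ does not contain the covectors of $\beta$ at $\beta(0)$.

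For $j=1$ this is fact (b). For $j=2$, let $h$ range over test functions supported in the union of small neighborhoods of $\beta(0)$ and $\beta(L)$, and put
$$\mathcal I_jh:=\int_\R\big(\cos(t\sqrt{A_j})h(t),\ \sin(t\sqrt{A_j})h(t)\big)\,dt\in L^2(M)^2.$$
Then
$$\|\mathcal I_jh\|^2=\iint\langle\cos((t-t')\sqrt{A_j})h(t),h(t')\rangle\,dt\,dt'.$$
This quantity is independent of $j$. For the terms coupling the two neighborhoods this was shown above, and for the others it follows from finite speed of propagation. Hence
$$\mathcal I_1h\mapsto\langle(u_0,u_1),\mathcal I_2h\rangle=\int\langle u,h\rangle\,dt$$
is a well defined bounded functional. By the Riesz theorem, some wave of $A_1$ coincides with $u$ near both $\beta(0)$ and $\beta(L)$. The claim follows from the case $j=1$.

\step{Step 2: A delay in the first arrival.} Choose $\eps\in(0,\rho/8)$ such that the balls of radius $\eps$ centered on $\gamma([0,L])$ are interior, convex and normal, and such that
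\begin{equation}\label{dir}
\rho\leq\ell\leq L,\quad|e|=1,\quad\dist(\exp_a(\rho e),\gamma(\ell))\leq\ell-\rho+2\eps\quad\Longrightarrow\quad e\in\mathcal C.
\end{equation}
This is possible by compactness, as $\gamma$ is the only minimizing geodesic from $a$ to $\gamma(\ell)$.

Suppose that $\gamma([0,\ell])\subset\Omega$, where $\rho\leq\ell\leq L-\rho$, and put $y:=\gamma(\ell)$. By the same uniqueness, there is $r\in(0,\eps/8)$ such that
$$\dist(a,z)+\dist(z,y)\geq\ell+8r\quad\mbox{for all }z\in\supp(Q_1-Q_2).$$
Let $h$ be supported in $(-r,r)\times B(y,r)$, and put $v:=u_1^h-u_2^h$. This function solves the homogeneous wave equation in $\R\times\Omega$, and vanishes for $t<\dist(x,y)-2r$. Let $t_*$ be the first time at which $(t,a)\in\supp v$. Since $(\pd_t^2+A_1)v=(Q_2-Q_1)u_2^h$, finite speed gives $t_*\geq\ell+6r$. We claim that $t_*\geq\ell+\eps$.

Assume the contrary. By Tataru's theorem, $v=0$ where $x\in B(a,2\rho)$ and $t<t_*-\dist(x,a)$. By finite speed, $\supp v$ contains a point $(t_*-\rho,x')$ with $\dist(x',a)\leq\rho$. Necessarily $x'=\exp_a(\rho e)$ with $|e|=1$. Also $\dist(x',y)\leq t_*-\rho+2r$, so $e\in\mathcal C$ by \eqref{dir}. By fact (a), the covector $d(t+\dist(x,a))$ at $\beta(\rho)$ belongs to $\WF(v)$. By fact (b), so does the covector of $\beta$ at $\beta(0)$.

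On the other hand, near $\beta(0)$ the function $u_j^h$ equals the free wave
$$\int_\R A_j^{-1/2}\sin((t-s)\sqrt{A_j})h(s)\,ds,$$
which vanishes for $|t|<\dist(x,y)-2r$. We have $0<L-t_*\leq L-\ell-6r$ and $\dist(\exp_a(Le),y)\geq L-\ell$, so this wave vanishes near $\beta(L)$. Step 1, for $j=1$ and $j=2$, gives a contradiction.

\step{Step 3: End of the proof.} Since $t_*\geq\ell+\eps$, Tataru's theorem along $\gamma$ shows that $v=0$ on $(-\infty,\eps-r)\times B(y,r)$. By time translation and a partition of unity, Lemma \ref{l-bc} applies with $t_0=\eps/4$. Thus $B(y,\eps/4)\subset\Omega$. As $\eps$ is independent of $\ell$, we obtain $\gamma([0,L])\subset\Omega$.

On the component $\Omega_0$ of $\Omega$ containing $\gamma([0,L])$, we now have $\cT\varphi=\varphi=(\cT^*)^{-1}\varphi$. So $\cT$ is unitary, and the wave kernels agree on $\Omega_0\times\Omega_0$ for all times. By Lemma \ref{l-bc}, $\Omega_0$ is closed in $M^\inn$. Hence $\Omega_0=M^\inn$.
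\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(iii)]
By part (ii) we may assume that the two manifolds coincide. In view of \eqref{B}, Proposition \ref{p-near} applies to constant sequences. Proposition \ref{p-prop} then gives $Q_1=Q_2$.
\end{proof}

\section{Generic lower bounds for eigenfunctions}\label{s5}

Let $A$ be smooth and positive. No convexity is assumed here. We treat two families of operators on $L^2(M,dV_g)$.
\begin{itemize}
\item[(P)] $A_w:=A+w$. The set $Z$ is the union of two closed half-balls of small radius $\rho$ centered on $\pd M$, and $Z'$ is the union of the concentric half-balls of radius $2\rho$.
\item[(C)] $A=-\Delta_g$ and $A_w:=e^{dw/2}(-\Delta_{e^{2w}g})e^{-dw/2}$. Here $Z=Z'=\emptyset$.
\end{itemize}

\begin{prop}\label{p-gen}
Assume that neither $S$ nor $R$ is contained in $Z$. Let $m\in\mathbb N$ and $\eps>0$. For all large $N$ there is $w\in C^\infty(M)$, vanishing on $Z$, with $\|w\|_{C^m}\leq N^{-m}$, such that the eigenvalues of $A_w$ up to $N^2$ are simple and
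$$\nn_{A_w}(\Gamma;N,\eps)\leq\eps N^d,\qquad\Gamma=S,R.$$
\end{prop}

We may assume $m\geq5(d+2)$. All perturbations below satisfy $\|w\|_{C^m}\leq N^{-m}$ and vanish on $Z$. The letters $c,C$ denote positive constants independent of $N$ and $w$. Such a perturbation moves each $\omega_n\leq3N$ by at most one, and the corresponding eigenfunctions have $C^3$ norm at most $N^C$.

\subsection{Preliminaries}
Put $\dot A_W:=\pd_sA_{w+sW}|_{s=0}$. Suppose that $u,v$ vanish on $\pd M$ and solve $A_wu=\lambda u$, $A_wv=\lambda'v$ near $\supp W$. Then
\begin{equation}\label{var}
\langle\dot A_Wu,v\rangle=\int_MW\,\cL(uv),\qquad\cL:=\begin{cases}1&\mbox{in case (P)},\\ \frac{d-2}2\Delta-\lambda-\lambda'&\mbox{in case (C)}.\end{cases}
\end{equation}
In case (C), the right side is read in the metric $e^{2w}g$, after undoing the conjugation. The formula follows by differentiating the Dirichlet form and using $2\nabla u\cdot\nabla v=\Delta(uv)+(\lambda+\lambda')uv$.

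We also use an elementary fact about bumps. Suppose that $\Psi$ has Lipschitz constant at most $N^C$ and that $|\Psi(x)|\geq\delta$, where $\delta\leq1$. Let $W\geq0$ be a bump of radius $(\delta/N)^{C'}$, centered that close to $x$, with $\|W\|_{C^m}=1$. For suitable constants $C',C''$ we have
\begin{equation}\label{bump}
\Big|\int_MW\Psi\Big|\geq(\delta/N)^{C''}.
\end{equation}

Finally, if $\rho$ is small, every normalized eigenfunction of $A_w$ satisfies
\begin{equation}\label{noconc}
\|\varphi\|_{L^2(M\setminus Z')}\geq c.
\end{equation}
To see this, let $X=x\cdot\pd_x$ in boundary normal coordinates about the center of a half-ball. This field is tangent to $\pd M$, and $\nabla X=I+O(\rho)$. Let $v$ be supported in $\{|x|<4\rho\}$ and vanish on $\pd M$. Integration by parts and Poincar\'e's inequality give
$$\big\langle(A_w-\lambda)v,\ Xv+\tfrac12(\mathrm{div}X)v\big\rangle=(1+O(\rho))\|\nabla v\|^2.$$
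Hence $\|\nabla v\|\leq C\|(A_w-\lambda)v\|$, and then $(1+\sqrt\lambda)\|v\|\leq C\|(A_w-\lambda)v\|$. Take $v=\chi\varphi$, with $\chi=1$ for $|x|\leq3\rho$. Caccioppoli's inequality bounds the right side by $C(1+\sqrt\lambda)\|\varphi\|_{L^2(M\setminus Z')}$, which proves \eqref{noconc}.

\subsection{Spectral gaps}

\begin{lem}\label{l-gap}
There is $w$ with $\|w\|_{C^m}\leq N^{-m}/2$ such that $\lambda_{k+1}(A_w)-\lambda_k(A_w)\geq N^{-C}$ whenever $\omega_k\leq3N$.
\end{lem}

\begin{proof}
Let $W_1,\dots,W_I$, $I\leq N^C$, be bumps as in \eqref{bump} centered on a fine net of $M\setminus Z'$. Let $w=\sum\xi_iW_i$, where the $\xi_i$ are independent and uniform in $[-\sigma,\sigma]$, with $\sigma:=N^{-m}/(2I)$. For $0<\tau<\sigma$ put
$$\Sigma_k:=\lambda_1+\dots+\lambda_k,\qquad D_{ik}:=\Sigma_k(w+\tau W_i)+\Sigma_k(w-\tau W_i)-2\Sigma_k(w).$$
Recall that $\Sigma_k$ is the minimum of the trace of the operator over subspaces of dimension $k$. Testing with the span of $\varphi_1,\dots,\varphi_k$ gives $D_{ik}\leq N^C\tau^2$. Since $\Sigma_k$ has Lipschitz constant at most $N^C$, integration in $\xi_i$ gives $|\mathbb E D_{ik}|\leq N^C\tau^2/\sigma$. By Markov's inequality,
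\begin{equation}\label{markov}
\mathbb P(D_{ik}\leq-\tau^{3/2})\leq N^C\tau^{1/2}.
\end{equation}

Suppose that $\lambda_{k+1}-\lambda_k\leq\tau^2$, and write $\varphi,\varphi'$ for the two eigenfunctions. We have $(\varphi^2-\varphi'^2)^2+4(\varphi\varphi')^2=(\varphi^2+\varphi'^2)^2$. By \eqref{noconc}, one of the functions $\Phi=\varphi^2-\varphi'^2$ and $\Phi=\varphi\varphi'$ satisfies $\sup_{M\setminus Z'}|\Phi|\geq c$. The same holds for $\cL\Phi$; in case (C), evaluate it at a maximum point of $|\Phi|$. By \eqref{var} and \eqref{bump}, for some $i$ the two eigenvalues of the form $\dot A_{W_i}$ on $\mathrm{span}(\varphi,\varphi')$ differ by at least $N^{-C}-C\tau^2$.

Test $\Sigma_k(w\pm\tau W_i)$ with $\varphi_1,\dots,\varphi_{k-1}$ and the lower, respectively upper, eigenvector of this form. We get $D_{ik}\leq-\tau N^{-C}+N^C\tau^2$. If $\tau$ is a sufficiently large negative power of $N$, this is less than $-\tau^{3/2}$, and the sum of \eqref{markov} over $i$ and $k$ is less than one.
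\end{proof}

From now on $w$ has gaps as in Lemma \ref{l-gap}. We write $G_n$ for the inverse of $A_w-\lambda_n$ on $\varphi_n^\perp$, so that $\|G_n\|\leq N^C$. We fix $\eps_0>0$ and consider only the indices $n$ with $\eps_0N\leq\omega_n(A)\leq2N$.

\subsection{A lower bound for the reduced resolvent}
Two open balls form a \emph{short pair} if their closures are disjoint and lie in a ball $B(x,\rho_0)$, where $B(x,10\rho_0)\subset M^\inn\setminus Z$ is a convex normal ball.

\begin{lem}\label{l-res}
Let $(V,B)$ be a short pair and let $N$ be large. For all but $N^{3/2}$ indices $n$ there is a real unit vector $f\in L^2(V)$ with $f\perp\varphi_n$ and $\|G_nf\|_{L^2(B)}\geq e^{-N^{3/4}}$.
\end{lem}

\begin{proof}
Put $b:=d+2$ and $\gamma:=b\rho_0^{-1}\log N$.

\step{Step 1: Complex frequencies.} Take a small piece of hypersurface through the center of $V$, orthogonal to the geodesic joining the two centers. On it choose $k\geq N^{d-5/4}$ points $x_\theta$ that are $N^{-1+1/(4d)}$-separated. With $r_\theta:=\dist(\cdot,x_\theta)$, define
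$$v_\theta(\zeta):=\chi(r_\theta)e^{i\zeta r_\theta}\sum_{j=0}^ma_{j,\theta}\zeta^{-j}.$$
The $a_{j,\theta}$ solve the transport equations of $A-\zeta^2$ along the rays from $x_\theta$, with $a_{0,\theta}>0$. The cutoff $\chi\in C_0^\infty(0,6\rho_0)$ equals one from half the radius of $V$ up to $5\rho_0$. Put $f_\theta(\zeta):=1_V(A-\zeta^2)v_\theta(\zeta)$. This function is holomorphic in $\zeta$, and has norm at most $N^C$ for $\operatorname{Re}\zeta\asymp N$ and $|\operatorname{Im}\zeta|\leq20\gamma$.

Let $\operatorname{Im}\zeta=\gamma$. Since $e^{-\rho_0\gamma}=N^{-b}$ and $m\geq5b$,
$$\|(A_w-\zeta^2)v_\theta-f_\theta\|\leq CN^{2-5b},\qquad\|(A_w-\zeta^2)^{-1}\|\leq1.$$
Near the center of $B$ we have $|v_\theta|\geq cN^{-2b}$ and $|\nabla(r_\theta-r_{\theta'})|\geq c\dist(x_\theta,x_{\theta'})$. By nonstationary phase, the Gram matrix of the $v_\theta$, taken with a cutoff there, is diagonal up to $O(N^{-\infty})$. Therefore
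\begin{equation}\label{lowB}
\Big\|(A_w-\zeta^2)^{-1}\sum_\theta p_\theta f_\theta(\zeta)\Big\|_{L^2(B)}\geq cN^{-2b}|p|,\qquad p\in\mathbb C^k.
\end{equation}

\step{Step 2: Interpolation.} Call $n$ exceptional if the conclusion fails. Put $J:=\lceil N^{1/2}\rceil$ and $D:=\lfloor N^{1/3}\rfloor$. It suffices to show that an interval $[\omega_*-\gamma,\omega_*+\gamma]$ cannot contain $J$ exceptional values $\omega_{n_1},\dots,\omega_{n_J}$. Suppose that it does.

By the Weyl law, the disc $|\zeta-\omega_*|\leq20\gamma$ contains at most $CN^{d-1}\log N$ of the $\omega_n$. This is less than $k(D+1)/2$. So there is a nonzero $\mathbb C^k$-valued polynomial $p(\zeta)$ of degree at most $D$ with the following property. If $f(\zeta):=\sum p_\theta(\zeta)f_\theta(\zeta)$, then $\int f(\zeta)\varphi_n$ has a double zero at $\omega_n$, for every $\omega_n$ in the disc. Then $u(\zeta):=(A_w-\zeta^2)^{-1}f(\zeta)$ is holomorphic in the disc, and $u(\omega_n)=G_nf(\omega_n)$.

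Normalize $p$ so that $\max|p|=1$ on the segment $\omega_*+i\gamma+[-\gamma,\gamma]$. By Bernstein's inequality, $|p|\leq C^D$ in the disc. Choose a concentric circle of radius between $19\gamma$ and $20\gamma$, at distance at least $N^{-d}$ from all $\omega_n$. On this circle $\|u\|\leq N^CC^D$, while
$$\|u(\omega_{n_i})\|_{L^2(B)}\leq e^{-N^{3/4}}N^CC^D.$$
The nodes $\omega_{n_i}$ are $N^{-C}$-separated. They are within $3\gamma$ of every point of the segment, and at least $18\gamma$ from the circle. Lagrange interpolation with Hermite's remainder gives, on the segment,
$$\|u(\zeta)\|_{L^2(B)}\leq N^CC^D\big(6^{-J}+N^{CJ}e^{-N^{3/4}}\big)\leq e^{-N^{1/2}}.$$
This contradicts \eqref{lowB} at a point where $|p|=1$.
\end{proof}

\subsection{Spreading the eigenfunctions}

\begin{lem}\label{l-step}
Let $(V,V')$ be a short pair. There is $C_*\geq2$ such that the following holds for every small $\eta>0$ and all large $N$. There is $w'$, equal to $w$ on $Z$, with $\|w'-w\|_{C^m}\leq e^{-2\eta N}$ and such that
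$$\|\varphi_n(A_w)\|_{L^2(V')}\geq e^{-\eta N}\quad\Longrightarrow\quad\|\varphi_n(A_{w'})\|_{L^2(V)}\geq e^{-C_*\eta N}$$
for all but $O(N^{3/2})$ indices $n$.
\end{lem}

\begin{proof}
The constants $C$ in the exponents below are independent of $\eta$. Cover $V'$ by finitely many balls $B$ of radius $\eta$, and discard the indices that are exceptional in Lemma \ref{l-res} for one of the pairs $(V,B)$. Let $n$ be a remaining index with $\|\varphi_n\|_{L^2(V')}\geq e^{-\eta N}$. Choose $B$ with $\sup_B|\varphi_n|\geq e^{-2\eta N}$. Let $f_n$ be given by Lemma \ref{l-res}, and put $u_n:=G_nf_n$.

Both $\varphi_n$ and $u_n$ solve $(A_w-\lambda_n)u=0$ in a fixed neighborhood of $\overline{V'}$, where their $C^3$ norms are at most $N^C$. By \eqref{LM}, each of them exceeds $e^{-C\eta N}$ in modulus on two thirds of $B$. Hence $\Phi:=\varphi_nu_n$ satisfies $|\Phi(x_n)|\geq e^{-C\eta N}$ at some $x_n\in B$.

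It follows that $|\cL\Phi|\geq e^{-C\eta N}$ at some point within a small fixed distance $\rho_1$ of $x_n$. This is clear in case (P). In case (C), suppose that $|\cL\Phi|\leq\delta$ in $B(x_n,\rho_1)$, and compare $\pm\Phi$ with
$$\frac\delta{2\lambda_n}+N^C\exp\big(c\,\omega_n(\dist(\cdot,x_n)^2-\rho_1^2)\big).$$
For small $c$ the maximum principle gives $|\Phi(x_n)|\leq\delta+N^Ce^{-c'N}$, with $c'>0$ independent of $\eta$. The assertion follows for small $\eta$.

By \eqref{var} and \eqref{bump}, there are bumps $W_n$ near $V'$ with $|\langle\dot A_{W_n}\varphi_n,u_n\rangle|\geq e^{-C\eta N}$. Let $W:=N^{-d-1}\sum\xi_nW_n$, with $\xi_n$ independent and uniform in $[-1,1]$. Conditioning on all variables but one, we see that with positive probability
$$|\langle\dot A_W\varphi_n,u_n\rangle|\geq e^{-C_1\eta N}$$
for all these $n$ at once, for some $C_1\geq1$. The eigenfunction $\varphi_n(s)$ of $A_{w+sW}$ has derivative $-G_n\dot A_W\varphi_n$ at $s=0$, up to a multiple of $\varphi_n$. By the gap bound, its second derivative is $O(N^C)$ for $|s|\leq N^{-C}$. Since $f_n\perp\varphi_n$,
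$$|\langle\varphi_n(s),f_n\rangle|\geq se^{-C_1\eta N}-s^2N^C.$$
We take $s=e^{-2C_1\eta N}$, $w'=w+sW$ and $C_*=4C_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-gen}]
For $\Gamma=S,R$, choose a ball $B_\Gamma\subset M^\inn\setminus Z$ as in \eqref{CP}, with radius $r$ so small that $Cr<\theta\eps/2$. Choose $\eps_0$ so that at most $\eps N^d/3$ indices satisfy $\omega_n(A)<\eps_0N$.

Let $w$ be given by Lemma \ref{l-gap}. By \eqref{pw} and \eqref{noconc}, all but $\eps N^d/3$ of the eigenfunctions under consideration have norm at least $c$ on a fixed compact set $K\subset M^\inn\setminus Z$, obtained by removing $Z'$ and a thin collar. Cover $K$ by finitely many small balls. Join each of them to $B_S$ and to $B_R$ by chains of balls in which consecutive balls form short pairs. List the links of all the chains, one chain after another.

Apply Lemma \ref{l-step} to the $I$ links in turn, with parameters $\eta_1$ and $\eta_{i+1}:=C_{*,i}\eta_i$. The $i$-th perturbation moves eigenvalues and eigenfunctions by at most $N^Ce^{-2\eta_iN}$. It therefore preserves the gap bound. It also turns any lower bound $e^{-\eta_iN}$ already obtained on a ball into the bound $e^{-\eta_{i+1}N}$.

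At the end, all but $2\eps N^d/3+O(N^{3/2})$ of the eigenfunctions with $\omega_n\leq N$ have norm at least $e^{-\eta_{I+1}N}$ on both $B_S$ and $B_R$. Choose $\eta_1$ so small that $\eta_{I+1}<\theta\eps/3$. Then \eqref{CP} gives $\|\pd_\nu\varphi_n\|_{L^2(\Gamma)}>e^{-\eps N}$ for these eigenfunctions. Since $d\geq2$, the proof is complete.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}, and of Proposition \ref{p-ex}}\label{s6}

Fix a countable base of nonempty open subsets of $\pd M$. For $S,R$ in this base and $k\geq1$, let $\mathcal U_k(S,R)$ be the set of operators with the following property. For some $N\geq k$, the eigenvalues up to $N^2$ are simple and $\nn_A(\Gamma;N,1/k)\leq N^d/k$ for $\Gamma=S,R$. This condition is open in the coefficients. By Proposition \ref{p-gen}, it is dense in each conformal class of Laplace--Beltrami operators, and also among the positive operators with any given metric.

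The number $\nn_A(\Gamma;N,\eps)$ is nonincreasing in $\Gamma$ and in $\eps$. So if $A_1$ belongs to all the sets $\mathcal U_k(S,R)$, then \eqref{V} holds for every $A_2$ and all nonempty open $S,R$.

\begin{proof}[Proof of Theorem \ref{t2}]
This follows from the preceding remarks and Theorem \ref{t3}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\mathcal P$ be the open set of pairs $(g,Q)\in\mathcal G\times C^\infty(M)$ with $A>0$. The map $(g,q)\mapsto(g,Q)$ is a homeomorphism of $\mathcal G\times C^\infty(M)$. The set $\{q\geq0\}$ is the closure of its interior, and is mapped into $\mathcal P$. So it suffices to find a suitable residual subset of $\mathcal P$.

For $S,R$ in the base and $L\in\mathbb N^*$, let $X_L(S,R)$ be the set of $(g,Q)\in\mathcal P$ for which there is $Q'$ with
$$\|Q'\|_{\mathrm{Lip}}\leq L,\qquad\|Q-Q'\|_\infty\geq1/L,\qquad-\Delta_g+Q\simeq-\Delta_g+Q'.$$
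The Lipschitz norm refers to a fixed background metric. This set is closed. Indeed, the potentials $Q'$ form a compact subset of $C(M)$. Moreover, spectral projectors onto bounded intervals with endpoints off the spectrum depend continuously on the coefficients, as maps from $L^2$ to $H^2$.

Suppose that $X_L(S,R)$ has nonempty interior. By the density of analytic metrics and functions, this interior contains an analytic pair $(g,Q)$. Choose distinct points $s_0\in S$ and $r_0\in R$, and let $Z$ consist of two small half-balls about them. Apply Proposition \ref{p-gen} in case (P), with $m=k$, $\eps=1/k$ and $N_k$ large. We obtain $w_k\to0$ in $C^\infty$, vanishing on $Z$.

For large $k$, the pair $(g,Q+w_k)$ lies in $X_L(S,R)$. Let $Q_k'$ be a corresponding potential, and pass to a subsequence with $Q_k'\to Q'$ uniformly. Then $-\Delta_g+Q\simeq-\Delta_g+Q'$ and $\|Q-Q'\|_\infty\geq1/L$. By Lemma \ref{l-T}, the $k$-th pair of operators satisfies $\bb(N_k,2/k)\leq2N_k^d/k$. Proposition \ref{p-near} gives $Q'=Q$ near $s_0$ and $r_0$, and Proposition \ref{p-prop} gives $Q'=Q$ in $M$. This is a contradiction.

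Hence the pairs lying in every $\mathcal U_k(S,R)$ and in no $X_L(S,R)$ form a residual set. Take such a pair, and a medium with strictly convex boundary and the same data on some open sets $S,R$. Theorem \ref{t3}(ii) gives an isometry $F$ fixing $S\cup R$. Then $-\Delta_g+Q\simeq-\Delta_g+Q_2\circ F$, and this remains true on members of the base contained in $S$ and $R$. Therefore $Q_2\circ F=Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-ex}]
After scaling, $\Omega$ is parametrized by $x_1+ix_2=\cosh(\xi+i\eta)$, with $|\xi|<b$ and $\eta\in\R/2\pi\mathbb Z$, where $(\xi,\eta)$ and $(-\xi,-\eta)$ are identified. The conformal factor is $h:=\cosh^2\xi-\cos^2\eta$. Fix $\delta\in(0,1)$ and a nonnegative $p\in C_0^\infty(-\delta,\delta)$ that is not even. Put
$$q_1:=p(\cos\eta)/h,\qquad q_2:=p(-\cos\eta)/h.$$
These functions vanish near the foci, so they are smooth. Let $S$ and $R$ be the boundary arcs $\{\cos\eta>\delta\}$ and $\{\cos\eta<-\delta\}$.

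By separation of variables, each eigenspace of $A_1$ has a basis of products $X(\xi)Y(\eta)$, where $Y$ is even or odd and
$$-Y''+\big(p(\cos\eta)+\lambda\cos^2\eta\big)Y=\beta Y.$$
This basis is orthogonal. For different values of $\beta$, both the factors $X$ and the factors $Y$ are orthogonal, and $h$ is a sum of functions of one variable. For equal values of $\beta$, the parities differ.

The functions $X(\xi)Y(\pi-\eta)$ form the corresponding basis for $A_2$. On $\{\cos\eta>\delta\}$, the functions $Y(\eta)$ and $Y(\pi-\eta)$ solve the same equation and have the same parity. So $Y(\pi-\eta)=cY(\eta)$ there, with $c\neq0$. It follows that $Y(\pi-\eta)=c^{-1}Y(\eta)$ on $\{\cos\eta<-\delta\}$. The factors $c$ and $c^{-1}$ cancel in $\Theta_\lambda$ on $R\times S$, so $A_1\simeq A_2$.

An isometry fixing $S$ is the identity, and $q_1\neq q_2$. Hence the media are not equivalent, although they are mirror images of each other.
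\end{proof}

The same argument applies to the metrics $(1+q_j)dx^2$ with zero potential, the two boundaries being identified by arclength so as to fix $S\cup R$. Thus genericity cannot be dropped from Theorem \ref{t2} either.

\begin{thebibliography}{99}
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems 25 (2009), 123004.
\bibitem{Be} M. Belishev, \emph{An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR 297 (1987), 524--527.
\bibitem{BQ} J. Boman, E. T. Quinto, \emph{Support theorems for real-analytic Radon transforms}, Duke Math. J. 55 (1987), 943--948.
\bibitem{Bu} N. Burq, \emph{Quantum ergodicity of boundary values of eigenfunctions: a control theory approach}, Canad. Math. Bull. 48 (2005), 3--15.
\bibitem{DKN} T. Daud\'e, N. Kamran, F. Nicoleau, \emph{Non-uniqueness results for the anisotropic Calder\'on problem with data measured on disjoint sets}, Ann. Inst. Fourier 69 (2019), 119--170.
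\bibitem{DE} A. Dietlein, A. Elgart, \emph{Level spacing and Poisson statistics for continuum random Schr\"odinger operators}, J. Eur. Math. Soc. 23 (2021), 1257--1293.
\bibitem{Fr} F. G. Friedlander, \emph{The wave equation on a curved space-time}, Cambridge Univ. Press, 1975.
\bibitem{FSU} B. Frigyik, P. Stefanov, G. Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. 18 (2008), 89--108.
\bibitem{HLYZ} T. Helin, M. Lassas, L. Ylinen, Z. Zhang, \emph{Inverse problems for heat equation and space-time fractional diffusion equation with one measurement}, J. Differential Equations 269 (2020), 7498--7528.
\bibitem{H1} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.
\bibitem{H3} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
\bibitem{KKL} A. Katchalov, Y. Kurylev, M. Lassas, \emph{Inverse boundary spectral problems}, Chapman \& Hall/CRC, 2001.
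\bibitem{KKLO} Y. Kian, Y. Kurylev, M. Lassas, L. Oksanen, \emph{Unique recovery of lower order coefficients for hyperbolic equations from data on disjoint sets}, J. Differential Equations 267 (2019), 2210--2238.
\bibitem{KLLY} Y. Kian, Z. Li, Y. Liu, M. Yamamoto, \emph{The uniqueness of inverse problems for a fractional equation with a single measurement}, Math. Ann. 380 (2021), 1465--1495.
\bibitem{KOSY} Y. Kian, L. Oksanen, E. Soccorsi, M. Yamamoto, \emph{Global uniqueness in an inverse problem for time fractional diffusion equations}, J. Differential Equations 264 (2018), 1146--1170. Statement numbers refer to the arXiv version of January 2016.
\bibitem{LNOY} M. Lassas, M. Nursultanov, L. Oksanen, L. Ylinen, \emph{Disjoint data inverse problem on manifolds with quantum chaos bounds}, arXiv:2303.13342.
\bibitem{LO} M. Lassas, L. Oksanen, \emph{Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets}, Duke Math. J. 163 (2014), 1071--1103.
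\bibitem{LL} C. Laurent, M. L\'eautaud, \emph{Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves}, J. Eur. Math. Soc. 21 (2019), 957--1069.
\bibitem{LM} A. Logunov, E. Malinnikova, \emph{Quantitative propagation of smallness for solutions of elliptic equations}, Proc. ICM 2018, Vol. III, 2391--2411.
\bibitem{MK} R. Metzler, J. Klafter, \emph{The random walk's guide to anomalous diffusion: a fractional dynamics approach}, Phys. Rep. 339 (2000), 1--77.
\bibitem{Ok} L. Oksanen, \emph{Solving an inverse problem for the wave equation by using a minimization algorithm and time-reversed measurements}, Inverse Probl. Imaging 5 (2011), 731--744.
\bibitem{PS} E. Pavlechko, T. Saksala, \emph{Uniqueness of the partial travel time representation of a compact Riemannian manifold with strictly convex boundary}, arXiv:2201.01887.
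\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).
\bibitem{Ta} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995), 855--884.
\bibitem{Uh} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976), 1059--1078.
\bibitem{Y} L. Ylinen, \emph{Uniqueness and nonuniqueness in the disjoint data inverse problem: a sharp spectral threshold}, arXiv:2610.00871.
\end{thebibliography}

\end{document}
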